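# Counting dual braids of any bounded length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biane and Dehornoy counted the $n$-strand braids of length at most $2$ in the dual braid monoid. They asked about greater lengths, and about the spectral radius of the associated incidence matrix. We prove that, for every $d$, the number of braids of length at most $d$ is asymptotic to $\gamma_d\lambda_d^n n^{-3d/2}$. We also find the exact generating function for $d=3$, and show that the spectral radius is $\lambda^n$ up to polynomial factors, where $\lambda=\lim\lambda_d^{1/d}$.

## 1. Known and new results

Let $b_{n,d}$ be the number of elements of the dual braid monoid $B_n^{+*}$ whose normal form has length at most $d$. Write $\overline\pi$ for the Kreweras complement of a noncrossing partition $\pi\in NC(n)$. Biane and Dehornoy [BD] showed that

$$b_{n,d}=\#\{(\pi_1,\dots,\pi_d)\in NC(n)^d:\ \overline{\pi_i}\wedge\pi_{i+1}=\mathbf 0_n\ \text{ for } i<d\}.\tag{1}$$

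Thus $b_{n,d}$ is the sum of the entries of $A_n^{d-1}$, where $A_n$ is the $0/1$ matrix of the relation $\overline\pi\wedge\pi'=\mathbf 0_n$.

Their main enumerative result, deduced from a formula for free cumulants of products, is the case $d=2$:

$$R(zM(z))=M(z),\qquad R(z)=1+\sum_{n\ge1}b_{n,2}z^n,\quad M(z)=\sum_{n\ge0}\mathrm{Cat}_n^2z^n.$$

A similar equation counts irreducible meandric systems [LZ, N]. As noted in [BD, §4], the method fails for $d\ge3$, because the Kreweras complement can no longer be eliminated. That section asks for a description of $b_{n,d}$ for $d\ge3$ and for estimates of the spectral radius $\rho(A_n)$, and tabulates small cases. I know of no later progress on either question. The growth rates in [FG] concern word length in the Artin generators, which is a different problem.

**Theorem A (all lengths).** *For every $d\ge1$ there are constants $\gamma_d,\lambda_d\in(0,\infty)$ such that*
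$$b_{n,d}\sim\gamma_d\,\lambda_d^{\,n}\,n^{-3d/2}\qquad(n\to\infty).$$

The new cases are $d\ge3$. One consequence is that $\sum_n b_{n,d}z^n$ is transcendental for every even $d$, since such asymptotics with a negative integer exponent are impossible for an algebraic series [F].

**Theorem B (length three, exactly).** *Let $\mathcal C(z)=\sum_{k\ge0}\mathrm{Cat}_kz^k$, and let $\mathbb E_x$ be the linear map $x^k\mapsto\mathrm{Cat}_k$. Let $H(y)\in1+z\,\mathbb Z[y][[z]]$ be the unique solution of*
$$H(y)=\mathbb E_x\,\mathcal C\!\left(\frac{zxy}{H(x)H(y)}\right).$$
*Then $1+\sum_{n\ge1}b_{n,3}z^n=\mathbb E_yH(y)$.*

**Theorem C (uniform bounds and spectral radius).** *We have $4\cdot3^{d-1}\le\lambda_d\le4\,(15/4)^{d-1}$, and the limit $\lambda=\lim_d\lambda_d^{1/d}\in[3,15/4]$ exists. For all $n,d\ge1$,*
$$n^{-6d}\lambda_d^{\,n-11}\le b_{n,d}\le(9/n)^d\lambda_d^{\,n},\qquad n^{-6}\lambda^{n-11}\le\rho(A_n)\le 9\lambda^n/n.$$

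We do not obtain closed forms for the constants, or the exact power of $n$ in $\rho(A_n)$.

To prove Theorem A, we encode braids as stacks of $d$ Dyck words and then drop the Dyck condition (§2). The central step shows that two such relaxed stacks can be concatenated with probability bounded below (§3). We deduce limit laws (§4), and restore the Dyck condition by gluing three pieces (§5).

In §§2–5, $d$ is fixed, and $C$ denotes constants that may depend on $d$.

## 2. Arrays

In a word over $\{\mathsf U,\mathsf D\}$, match letters as opening and closing parentheses, as in [GK]. Matched pairs are *arcs*, and the other positions are *free*. The set of arcs is the *shape* of the word. The free letters read $\mathsf D^a\mathsf U^b$, so a shape with $u$ free positions comes from exactly $u+1$ words.

Position $t$ lies between the *gaps* $t-1$ and $t$. A nonempty interval of positions $(a,b]$ is *balanced* if it carries a Dyck word, or equivalently if it is a union of arcs. Its *endpoints* are the gaps $a$ and $b$. If $\{p,q\}$ is an arc, a balanced interval either contains $[p,q]$, or is disjoint from it, or lies strictly between $p$ and $q$.

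An *array* of length $N$ consists of $d$ words of length $N$, its rows. For $1\le i<d$, a *conflict in bond $i$* is an interval $(a,b]$ with $a\equiv i\pmod 2$ that is balanced in both rows $i$ and $i+1$. It is *proper* if it differs from $(0,N]$. Conflicts depend only on the shapes of the rows.

**Lemma 1.** *The number of arrays of length $2n$ with Dyck rows and no proper conflict is $b_{n,d}$.*

*Proof.* View a Dyck word as a noncrossing perfect matching of $2n$ points on a circle, with gaps taken modulo $2n$. Two gaps $a<b$ lie in the same region of the disc exactly when $(a,b]$ is balanced. The regions induce noncrossing partitions of the even gaps and of the odd gaps. Either partition encodes the matching bijectively, and the other is its Kreweras complement.

Given $(\pi_1,\dots,\pi_d)$, let row $i$ be the matching that induces $\pi_i$ on the gaps $2k+i-1$, $1\le k\le n$. On the gaps $2k+i$, row $i$ induces $\overline{\pi_i}$ and row $i+1$ induces $\pi_{i+1}$. These have trivial meet exactly when bond $i$ has no proper conflict. Now apply (1). ∎

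An array with arbitrary rows is *clean* if it has no conflict. Let $W_N$ be the set of clean arrays of length $N$, and let $w_N=|W_N|$. Then $1\le w_N\le w_{N+1}\le2^dw_N$, and $w_{N+M}\le w_Nw_M$ for even $N$. By Fekete's lemma we may define

$$\lambda_d=\lim_nw_{2n}^{1/n}=\inf_nw_{2n}^{1/n},\qquad\Lambda=\sqrt{\lambda_d}.$$

An array is clean if no column $b$ has $\mathsf D$ in two rows $i,i+1$ with $i\equiv b\pmod 2$. These conditions involve disjoint pairs of cells, so
$$\lambda_d\ge4^d(3/4)^{d-1}=4\cdot3^{d-1}.\tag{2}$$

The next lemma will be applied to one row at a time, with the other rows fixed.

**Lemma 2 (opening arcs).** *Fix any family of subintervals of $(0,k]$, where $k\ge1$. Call a word or shape of length $k$ allowed if none of these intervals is balanced. Let $m_u$ count the allowed shapes with $u$ free positions, and let $Z=\sum_u(u+1)m_u$ count the allowed words. Then*
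$$m_u\le2Z/k,\qquad\sum_um_u\le3Zk^{-1/2},\qquad m_0\le6Zk^{-3/2}.$$

*Proof.* Take an allowed shape with $u$ free positions and one of its $(k-u)/2$ arcs. Mark the left end of this arc, then delete the arc and all arcs enclosing it. The new shape is allowed.

If the new shape has $v$ free positions, the ends of the deleted arcs are $v-u$ consecutive free positions, and the mark is the last position of their first half. So the map is injective for fixed $u$, and
$$\tfrac12(k-u)m_u\le\sum_{v>u}vm_v\le Z-(u+1)m_u.$$
This gives the first bound. The second follows by splitting the sum at $u+1=\sqrt k$. When $u=0$, the new shape determines the mark, so $km_0/2\le\sum_vm_v$. This gives the third. ∎

Let $V$ be a window of $h\ge1$ consecutive columns, with rows $v_1,\dots,v_d$, and put $E=\mathsf U^h\mathsf D^h$. To *mask* $V$, replace $v_i$ by $v_iE$ for all $i$ of one parity, and by $Ev_i$ for all $i$ of the other parity. Either choice of parity is permitted. We use a fixed choice unless stated otherwise.

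**Lemma 3 (masking).** *After masking, no conflict has an endpoint in the interior of the new block. Hence every conflict comes from an old conflict, in the same bond, with no endpoint in the interior of $V$.*

*Proof.* Number the gaps so that the block runs from $0$ to $3h$. In a row containing $Ev$, a balanced interval with an endpoint in $(0,2h)$ has endpoints summing to $2h$. In a row containing $vE$, a balanced interval with an endpoint in $(h,3h)$ has endpoints summing to $4h$. In either case one endpoint lies in $(h,2h)$. A conflict with an interior endpoint would therefore have both sums, which is impossible.

The second assertion holds because inserting Dyck words does not affect whether a word is a Dyck word, and preserves the parity of the old gaps. ∎

## 3. Concatenation has bounded cost

**Proposition 4.** *For even $N,M$ we have $w_Nw_M\le Cw_{N+M}$. Consequently $\Lambda^N\le w_N\le C\Lambda^N$ for even $N$.*

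We remove the conflicts across a junction one bond at a time. Doing so creates further junctions in the earlier bonds, so the induction needs a more general statement.

A *marked array* is an array of any length with $m$ labelled cells, its *marks*. The number $m$ and the row of each mark are fixed, and marks may coincide. Given *levels* $\ell=(\ell_1,\dots,\ell_m)\in\{0,\dots,d-1\}^m$, a conflict in bond $i$ is *excused* if it contains the column of a mark of level at least $i$. A marked array is *$\ell$-admissible* if all its conflicts are excused. For a function $\phi\ge0$ on marked arrays, put
$$Z_\phi(\ell)=\sum_{X\ \ell\text{-admissible}}\phi(X).$$

A *padding of size $s$* inserts into each row Dyck words of total length $s$, at places that may depend on the row. Marks move with their letters. Padding preserves existing arcs, and changes the difference between the columns of two marks by at most $s$. Masking is a padding, and by Lemma 3 it preserves admissibility.

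Let $0\le j<d$ and $0<\delta<1$. A *$(j,\delta)$-weight* is a function $\phi\ge0$, summable over all marked arrays, such that:

1. $\phi$ does not depend on the letters in rows $1,\dots,j+1$;
2. $\phi(X')\ge\delta^s\phi(X)$ whenever $X'$ is a padding of $X$ of size $s$.

**Lemma 5.** *There are constants $K(j,\delta)$ and $N_0(j,\delta)$ with the following property. If $\phi$ is a $(j,\delta)$-weight supported on lengths at least $N_0(j,\delta)$, then lowering to $0$ any one level that is at most $j$ divides $Z_\phi$ by at most $K(j,\delta)$.*

*Proof.* We use induction on $j$. The case $j=0$ is trivial, so let $j\ge1$. A $(j,\delta)$-weight is also a $(j-1,\delta)$-weight. It therefore suffices to bound
$$A:=Z_\phi(j,\ell')$$
by a constant times $Z_\phi(j-1,\ell')$, where $\ell'$ lists the other levels.

Let $t$ denote the column of the first mark. We will choose an integer $L=L(j,\delta)$ at the end. We take $N_0(j,\delta)$ larger than $L$, $N_0(j-1,\delta)$ and $N_0(j-1,\delta/4)$. Write $A=A_{\rm short}+A_{\rm long}$, where $A_{\rm long}$ comes from the arrays that have a bond-$j$ conflict containing $t$ of length greater than $L$.

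*Step 1: short conflicts.* Given an array counted in $A_{\rm short}$, mask the window of columns within distance $L$ of $t$. Every bond-$j$ conflict containing $t$ has an endpoint in the interior of this window, since it has length at most $L$ and is not the whole array. By Lemma 3 the result is $(j-1,\ell')$-admissible.

The new block contains the first mark and has length at most $6L+3$. So the number of preimages is bounded in terms of $L$, and
$$A_{\rm short}\le K'(L,\delta)\,Z_\phi(j-1,\ell').\tag{3}$$

*Step 2: enclosing a long conflict in an arc.* Given an array counted in $A_{\rm long}$, choose a bond-$j$ conflict $J\ni t$ with $|J|>L$. Replace each of the first and last columns of $J$ by three columns, as follows:

- In row $j+1$, replace the first letter $\mathsf U$ by $\mathsf{UUU}$ and the last letter $\mathsf D$ by $\mathsf{DDD}$.
- In every other row, replace each of the two letters $x$ by $x\mathsf{UD}$.

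Now mask both three-column windows, choosing the parities so that in row $j+1$ the word $E$ lies on the inner side. The interval $J$ becomes an interval $[p,q]$ that contains the column of the first mark and is balanced in row $j$. Moreover $\{p,q\}$ is an arc of row $j+1$. Put two new marks at the cells $(j+1,p)$ and $(j+1,q)$.

The result is still $(j,\ell')$-admissible. Indeed, by Lemma 3 the endpoints of any conflict are old gaps. An interval between old gaps that is balanced in a new row was balanced in the old row. This is clear in rows other than $j+1$. In row $j+1$ it holds because such an interval either contains $[p,q]$ or avoids both new blocks. So each conflict comes from an old one and keeps its excuse.

The map is injective, since the new blocks are the first and last nine columns of $[p,q]$. Up to changing letters in row $j+1$, it is a padding of size $16$.

Let $\mathcal E$ be the set of $(j,\ell',j-1,j-1)$-admissible arrays in which the last two marks form an arc $\{p,q\}$ of row $j+1$, with $p\le t\le q$ and $q-p+1>L$. Let $\mathcal E_0\subset\mathcal E$ be the subset in which $[p,q]$ is balanced in row $j$. With $\phi$ ignoring the two new marks, we have shown that
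$$A_{\rm long}\le\delta^{-16}\sum_{\mathcal E_0}\phi.$$

*Step 3: resampling row $j$.* Take an element of $\mathcal E$, and fix everything except the letters of row $j$ in $[p,q]$. Only bonds $j-1$ and $j$ depend on these letters.

An interval that meets $[p,q]$ without being contained in it contains $p$ or $q$. A conflict on such an interval in bond $j-1$ is excused by a new mark. A conflict on it in bond $j$ must contain the whole arc $\{p,q\}$, hence $t$, so it is excused as well.

Membership in $\mathcal E$ therefore only forbids a fixed family of subintervals of $[p,q]$ from being balanced in row $j$. Also, $\phi$ does not depend on row $j$. Lemma 2 gives
$$\sum_{\mathcal E_0}\phi\le6\sum_{\mathcal E}\phi\cdot(q-p+1)^{-3/2}\le18\,Z_\psi(j,\ell',j-1,j-1),$$
where
$$\psi=\phi\cdot\mathbf 1\big[\{p,q\}\text{ is an arc of row }j+1\big]\cdot(L+|p-t|)^{-3/2}.$$

*Step 4: absorbing the long conflicts.* For every $L\ge1$, the function $\psi$ is a $(j-1,\delta/4)$-weight, because $(1+s)^{-3/2}\ge4^{-s}$. Apply the induction hypothesis to each of the two new marks. Then sum over their positions, noting that $p$ determines $q$ and that $\sum_p(L+|p-t|)^{-3/2}\le5L^{-1/2}$. We obtain
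$$A_{\rm long}\le18\,\delta^{-16}K(j-1,\delta/4)^2\,Z_\psi(j,\ell',0,0)\le90\,\delta^{-16}K(j-1,\delta/4)^2L^{-1/2}A.$$
Choose $L$ so that the right side is at most $A/2$. Since $A$ is finite, $A\le2A_{\rm short}$, and (3) completes the proof. ∎

*Proof of Proposition 4.* Let $N,M\ge2$. Use one mark, in row 1, and put $\eta=2^{-d-1}$. For an array of length $k$ marked in column $t$, set
$$\phi=\eta^{\,k-N-M}\,2^{-|t-N|}\,\mathbf 1[k\ge N+M].$$
This is a $(d-1,\eta/2)$-weight.

If $X\in W_N$ and $Y\in W_M$, every conflict of $XY$ contains column $N$. Hence $Z_\phi(d-1)\ge w_Nw_M$. On the other hand,
$$Z_\phi(0)\le3\sum_{k\ge N+M}\eta^{\,k-N-M}w_k\le6w_{N+M}.$$
Lemma 5 gives the first claim for large $N+M$, and enlarging $C$ covers the remaining cases. Iterating gives $w_{rN}\ge(w_N/C)^r$, so $w_N\le C\Lambda^N$. ∎

Suppose $(0,N]$ is divided into $r$ given intervals, called *pieces*. An array is *piecewise clean* if no conflict is contained in a piece.

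**Corollary 6.** *There are at most $C^r\Lambda^N$ piecewise clean arrays. Among them, $O_r(\Lambda^N/L)$ have a conflict of length greater than $L$.*

*Proof.* After discarding at most two columns, each piece has even endpoints. Proposition 4 then gives the first claim.

For the second, fix a bond and an interval $J$ of length $k$. Refine the pieces at the endpoints of $J$, and apply Lemma 2 on $J$ to the two rows in turn. This shows that $O_r(\Lambda^Nk^{-3})$ arrays have this conflict. A conflict must cross a junction between pieces, so there are $O_r(k)$ choices of $J$. Sum over $k>L$. ∎

## 4. Limit laws for clean arrays

In §§4–5 the lengths $N,M$ are even.

Let $\Omega$ be the compact space of pairs $(x,y)$, where $x$ is an array on the columns $1,2,\dots$ and $y$ is an array on the columns $\dots,-1,0$. Represent a finite array $X$ in $\Omega$ by letting $x$ begin with $X$ and $y$ end with $X$, and filling the other cells with $\mathsf U$. A function on $\Omega$ is *local* if it depends on finitely many columns. Put
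$$\mu_N=\Lambda^{-N}\sum_{X\in W_N}\delta_X.$$
These measures have masses in $[1,C]$.

**Lemma 7.** *The measures $\mu_N$ converge weakly.*

The use of an insertion to rule out oscillation is in the spirit of Kesten's ratio theorem [Ke]. We also use Gelfand's theorem [G]: an element $g$ of a complex unital Banach algebra with spectrum $\{1\}$ and $\sup_{k\in\mathbb Z}\|g^k\|<\infty$ is the identity.

*Proof.* Let $\chi_L(y,x')$ be the indicator that the juxtaposition $yx'$ has no conflict of length at most $L$ containing both columns $0$ and $1$. Let $\chi=\lim_L\chi_L$. Define a product of finite measures on $\Omega$ by
$$(\mu*\nu)(f)=\iint f(x,y')\,\chi(y,x')\,d\mu(x,y)\,d\nu(x',y'),$$
and define $*_L$ in the same way with $\chi_L$. The product $*$ is associative, and the total variation norm is submultiplicative for it.

Let $f$ be local, and let $N,M$ exceed both $L$ and the range of $f$. Corollary 6 gives
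$$\mu_{N+M}(f)=(\mu_N*_L\mu_M)(f)+O(\|f\|_\infty/L).\tag{4}$$

Let $\mathcal G$ be the set of subsequential limits of $\mu_N$ as $N\to\infty$. By (4), if $\mu_{N_k}\to\mu$ and $\mu_{M_k}\to\nu$ with $N_k,M_k\to\infty$, then $\mu_{N_k+M_k}\to\mu*\nu$. So $\mathcal G$ is a commutative semigroup. Passing to subsequences for which $M_k-N_k\to\infty$ and $\mu_{M_k-N_k}$ converges, we find $\theta\in\mathcal G$ with $\mu*\theta=\nu$. Hence $\mathcal G$ is a group. Let $\varepsilon$ be its identity. The norm-closed complex span of $\mathcal G$ is a Banach algebra with unit $\varepsilon$.

Suppose $\mu_{N_k}\to\varepsilon$, and let $g$ be a limit point of $\mu_{N_k+2}$. Masking a middle column injects $W_N$ into $W_{N+2}$ without changing the ends. Therefore
$$h:=g-c\varepsilon\ge0,\qquad\text{where } c=1/\lambda_d\in(0,1).$$
Taking masses in $\exp(th)=e^{-tc}\exp(tg)$ gives $t^k\|h^k\|/k!\le Ce^{t(1-c)}$ for all $t>0$. The choice $t=k/(1-c)$ shows that $h$ has spectral radius at most $1-c$.

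So the spectrum of $g$ lies in the disc $|\zeta-c|\le1-c$. All integer powers of $g$ belong to the bounded set $\mathcal G$, so the spectrum also lies on the unit circle. It is therefore $\{1\}$, and Gelfand's theorem gives $g=\varepsilon$.

By iteration, $\mu_{N_k+M}\to\varepsilon$ for every fixed even $M$. Then (4) gives $\varepsilon(f)=(\varepsilon*_L\mu_M)(f)+O(\|f\|_\infty/L)$. Let $\mu_M$ tend to any $\nu\in\mathcal G$, and then let $L\to\infty$. We get $\varepsilon=\varepsilon*\nu=\nu$. So $\mathcal G$ is a single point. ∎

Let $\mathcal S_N$ be the set of shapes of arrays in $W_N$, where the shape of an array is the tuple of shapes of its rows. For $S\in\mathcal S_N$, let $u_i$ be the number of free cells in row $i$, and put $\xi_i=(u_i+1)/\sqrt N$. Define $\partial S=(x,y)\in\Omega$ as above, filling the free cells with $\mathsf D$ to form $x$ and with $\mathsf U$ to form $y$. For local $f\ge0$, define a measure on $[0,\infty)^d$ by
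$$\sigma_N^f=\Lambda^{-N}N^{d/2}\sum_{S\in\mathcal S_N}f(\partial S)\,\delta_{\xi(S)}.$$

Applying Lemma 2 row by row, and then Proposition 4, gives for every interval $I$
$$\|\sigma_N^1\|\le C,\qquad\sigma_N^1(\xi_i\in I)\le C\,(|I|+N^{-1/2}).\tag{5}$$

**Lemma 8.** *The measures $\sigma_N^f$ converge weakly to a finite measure $\sigma^f$ whose one-dimensional marginals have no atoms. Moreover $\sigma^1\ne0$.*

*Proof.* We compute moments by adding a third letter $\bullet$, which no arc or balanced interval may contain or enclose. Its positions count as free. The number of words with $k$ bullets and a given shape with $u$ free positions is
$$\sum_{v_0+\dots+v_k=u-k}\ \prod_{s=0}^k(v_s+1)=\binom{u+k+1}{2k+1}=\frac{(u+1)^{2k+1}}{(2k+1)!}+O\big((u+1)^{2k}\big).\tag{6}$$
For fixed $L$, the last estimate remains true if the first $L$ free letters must be $\mathsf D$ and the last $L$ must be $\mathsf U$, because this replaces $u$ by $u-2L$.

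Fix $\mathbf k=(k_1,\dots,k_d)$ and put $r=\sum k_i$. Let $\mathcal Y$ be the set of clean arrays of length $N$ with $k_i$ bullets in row $i$. For each choice of the bullet positions, Corollary 6 bounds the number of such arrays by $C^{r+1}\Lambda^N$. Thus
$$|\mathcal Y|\le C^{r+1}\Lambda^NN^r\Big/\prod_i k_i!.\tag{7}$$
Use (6) and (7) with bullets in row $i$ only, and apply Lemma 2 in the other rows. This shows that $\int\xi_i^{2k+1}d\sigma_N^1$ is bounded in $N$ for every $k$. So the measures $\sigma^f_N$ are tight and have bounded moments of every order.

Extend $f$ by $0$ when a bullet occurs in the columns on which it depends. By (6), the sentence following it, and the moment bounds,
$$\Lambda^{-N}N^{-r}\sum_{Y\in\mathcal Y}f(Y)=\int\prod_i\frac{\xi_i^{2k_i+1}}{(2k_i+1)!}\,d\sigma_N^f+O(N^{-1/2}).\tag{8}$$

We claim that the left side converges. Fix the left-to-right sequence of rows and column parities of the bullets. Let their distances from each other and from the ends tend to infinity. Removing the pair of columns $\{2s-1,2s\}$ that contains each bullet leaves $r+1$ long clean pieces, of even lengths $M_0,\dots,M_r$.

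Keep these pieces clean, but elsewhere forbid only conflicts of length at most $L$. This changes the count by $O(\Lambda^N/L)$: replace the bullets by $\mathsf U$, treat each removed column as a piece, and apply Corollary 6. After this change, $\Lambda^{-N}\sum f$ is the integral of a fixed local function against $\mu_{M_0}\otimes\dots\otimes\mu_{M_r}$, and it converges by Lemma 7.

Since $L$ is arbitrary, $\Lambda^{-N}\sum f$ also converges before the change, to a limit depending only on the fixed sequence of rows and parities. These quantities are uniformly bounded, so averaging over the bullet positions proves the claim.

Let $\sigma$ be a limit point of $\sigma_N^f$, and put $\tau=\xi_1\cdots\xi_d\,\sigma$. By (8), the joint moments of $(\xi_1^2,\dots,\xi_d^2)$ under $\tau$ do not depend on the choice of $\sigma$. By (7),
$$\int\xi_i^{2k}\,d\tau\le\|f\|_\infty\, C^{k+1}(2k+1)!/k!.$$
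So each $\xi_i^2$ has a finite exponential moment, and the moments determine $\tau$. By (5) the marginals of $\sigma$ have no atoms, so $\tau$ determines $\sigma$. Finally, for $f=1$ the mass of $\tau$ is $\lim\Lambda^{-N}w_N\ge1$. ∎

## 5. Proof of Theorem A

Let $N=2n$, and divide $(0,N]$ into three pieces of even lengths $N_s=N/3+O(1)$. Let $\mathcal T$ be the set of piecewise clean arrays whose rows are Dyck words. View the columns on a circle, so that there are three junctions.

The *span* of a proper conflict $J$ is $\min(|J|,N-|J|)$. Let $\mathcal T^L\subset\mathcal T$ consist of the arrays with no proper conflict of span at most $L$. Put $Q_N=\Lambda^NN^{-3d/2}$.

**Conflicts of large span are rare.** Let $J$ be a proper conflict of an array in $\mathcal T$. Both $J$ and its cyclic complement are unions of arcs in the two rows concerned. Neither can lie within a piece, so both cross a junction. Hence there are $O(r)$ possible conflicts of span $r$.

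Fix one, of length $k$, and refine the pieces at its endpoints. In each of its two rows, the word on $J$ and the word obtained by deleting $J$ are both Dyck words. Apply Lemma 2 in turn to these four words and to the other $d-2$ rows, and then use Corollary 6. The number of arrays in $\mathcal T$ with this conflict is at most
$$C\Lambda^Nk^{-3}(N-k)^{-3}N^{-3(d-2)/2}\le8C\,Q_N\,r^{-3}.$$
Summing over $r>L$ gives
$$\#\{X\in\mathcal T:\ X\text{ has a proper conflict of span}>L\}=O(Q_N/L).\tag{9}$$
By Lemma 1, it follows that
$$b_{n,d}=|\mathcal T^L|+O(Q_N/L),\tag{10}$$
uniformly in $N$ and $L$.

**Convergence for fixed $L$.** Take shapes $S_s\in\mathcal S_{N_s}$ for $s=1,2,3$. In a given row, let $u,u',u''$ be their numbers of free cells, which are even. There is a Dyck word restricting to these three shapes exactly when $u,u',u''$ satisfy the triangle inequalities. It is then unique: it has $(u+u'-u'')/2$ nested arcs between the first two pieces, and similarly for the other pairs. So $\mathcal T$ is in bijection with the triples of shapes that satisfy the triangle inequalities in every row.

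By (5), only $o(Q_N)$ of these triples have, in some row, fewer than $L$ arcs between some two pieces. For every other triple, write $\partial S_s=(x_s,y_s)$. The arcs lying within $L$ columns of the three junctions are then those of $y_1x_2$, $y_2x_3$ and $y_3x_1$. So the indicator of $\mathcal T^L$ is
$$\chi_L(y_1,x_2)\,\chi_L(y_2,x_3)\,\chi_L(y_3,x_1).$$
This is a finite sum of products $f_1(\partial S_1)f_2(\partial S_2)f_3(\partial S_3)$ of nonnegative local functions.

The boundary of the region defined by the triangle inequalities is null for $\sigma^{f_1}\otimes\sigma^{f_2}\otimes\sigma^{f_3}$, because the marginals have no atoms. Lemma 8 therefore shows that $|\mathcal T^L|/Q_N$ converges. By (10), $b_{n,d}/Q_{2n}$ converges to a finite limit.

**The limit is positive.** The same argument shows that $|\mathcal T|/Q_N$ converges. Its limit is positive: $\sigma^1$ has a support point in $(0,\infty)^d$, and any three points close to it satisfy the strict triangle inequalities in every coordinate.

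By (9), we can fix $L$ so that, for large $N$, at least half of the arrays in $\mathcal T$ have no proper conflict of span greater than $L$. In such an array, every proper conflict has an endpoint between $1$ and $L-1$ steps after a junction. Mask the first $L$ columns of each piece. This map is injective, keeps the rows Dyck words, and by Lemma 3 leaves no proper conflict. Hence $b_{n+3L,d}\ge|\mathcal T|/2$, and the limit of $b_{n,d}/Q_{2n}$ is positive. ∎

## 6. Proof of Theorem C

This section uses only §2, and its constants are independent of $d$.

**Bounds on $\lambda_d$.** The lower bound is (2). For the upper bound, take a uniformly random array of length $2n$. There are at least $(d-1)(n-1)$ possible conflicts of length $2$, each of probability $1/16$. Any two of them either involve disjoint cells or are incompatible.

Let $B$ be one of these events, and let $F$ be the event that none of a given set of the others occurs. Let $F'\supset F$ be defined in the same way, using only the events in that set whose cells are disjoint from those of $B$. Then
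$$\Pr(B\cap F)=\Pr(B\cap F')=\Pr(F')/16\ge\Pr(F)/16.$$
Excluding the events one at a time gives $w_{2n}\le4^{dn}(15/16)^{(d-1)(n-1)}$, as required.

Splitting the rows into two groups gives $\lambda_{d+d'}\le\lambda_d\lambda_{d'}$. (A change of parity in the second group amounts to a shift by one column, which does not affect the growth rate.) So $\lambda$ exists by Fekete's lemma.

**Upper bound on $b_{n,d}$.** Take an array in $W_{2n}$. In each even row, delete the first letter, turn the free letters of the remaining word into $\mathsf U$, and prefix a $\mathsf U$. This creates no balanced interval, and it is at most $4n$-to-one in each such row.

In a concatenation of the resulting arrays, the first letter of each block remains free in the even rows. So no conflict crosses a junction, and the concatenation is clean. There are therefore at most $\lambda_d^n$ resulting arrays, which gives $w_{2n}\le(4n)^{d/2}\lambda_d^n$.

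At most $2^dw_{2n-1}\le2^dw_{2n}$ arrays of length $2n$ have no proper conflict. Applying Lemma 2 to each row gives
$$b_{n,d}\le\big(6(2n)^{-3/2}\big)^d\,2^d\,(4n)^{d/2}\lambda_d^n\le(9/n)^d\lambda_d^n.$$

**Lower bound on $b_{n,d}$.** Let $N$ be even. Let $m_{\alpha\beta}$ count the shapes of clean arrays of length $N$ whose vectors of free-cell counts are $\alpha$ in the odd rows and $\beta$ in the even rows. Then $\sum m_{\alpha\beta}\ge w_N/(N+1)^d$, and there are at most $(N+1)^d$ pairs $(\alpha,\beta)$.

Consider quadruples of shapes $S_1,\dots,S_4$ of types $(\alpha,\beta)$, $(\alpha,\beta')$, $(\alpha',\beta')$, $(\alpha',\beta)$. Two applications of Cauchy–Schwarz show that their number is at least
$$\Big(\sum m_{\alpha\beta}\Big)^4(N+1)^{-2d}\ge\lambda_d^{2N}(N+1)^{-6d}.$$

Add two free columns at both ends of each shape, and concatenate the four shapes. In odd rows, match the free cells of $S_1$ with those of $S_2$, and those of $S_3$ with those of $S_4$. In even rows, match $S_2$ with $S_3$ and $S_1$ with $S_4$. All rows become Dyck words.

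Every conflict involves one odd row and one even row. The odd row forces a proper conflict to lie within $S_1S_2$ or within $S_3S_4$. The even row forces it to contain $S_2S_3$, lie within it, or be disjoint from it. So it lies within a single $S_s$, which is impossible. Hence
$$b_{2N+8,d}\ge\lambda_d^{2N}(N+1)^{-6d}.$$

Masking one column shows that $b_{n,d}$ is nondecreasing in $n$. For $n\ge8$, choose an even $N$ with $2N+8\le n\le2N+11$. This gives $b_{n,d}\ge\lambda_d^{n-11}n^{-6d}$, a bound that is trivial for $n<8$.

Finally, $\rho(A_n)=\lim_db_{n,d}^{1/d}$ by the spectral radius formula. Taking $d$-th roots of the bounds on $b_{n,d}$ gives the bounds on $\rho(A_n)$. ∎

## 7. Proof of Theorem B

The equation determines each coefficient $[z^n]H$ from the earlier ones, so it has a unique solution.

We use the circular model of Lemma 1. In the lattice of noncrossing partitions,
$$\mathbf 1[\alpha\wedge\beta=\mathbf 0]=\sum_{\sigma\le\alpha,\beta}\mathrm{Mob}(\sigma),\qquad\mathrm{Mob}(\sigma)=\prod_{B\in\sigma}(-1)^{|B|-1}\mathrm{Cat}_{|B|-1},$$
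by Kreweras's formula for the Möbius function [Kr]. Applying this to both bonds gives
$$b_{n,3}=\sum_{\sigma,\tau}\mathrm{Mob}(\sigma)\,\mathrm{Mob}(\tau)\,D(\sigma)\,D(\sigma\cup\tau)\,D(\tau).$$
Here $\sigma$ and $\tau$ are noncrossing partitions of the odd and even gaps respectively. The number $D(\cdot)$ counts the noncrossing perfect matchings for which each listed block lies in a single region. It vanishes unless the blocks are noncrossing. When they are, their convex hulls cut the disc into *faces*, and $D$ is the product of one factor $\mathrm{Cat}_k$ for each face containing $2k$ points.

The faces and blocks of $\sigma\cup\tau$, including the singleton blocks, form a plane tree. Root it at the face containing point $1$. A block of size $m$ is adjacent to $m$ faces. A face with $2k$ points is adjacent to $k$ odd blocks and $k$ even blocks, in alternation. Every rooted plane tree of this form arises exactly once.

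Attach a separate variable $x$ to each face of $\sigma$, and a separate variable $y$ to each face of $\tau$. Give a face of $\sigma\cup\tau$ with $2k$ points the weight $\mathrm{Cat}_k(zxy)^k$, using the variables of the two faces that contain it. Multiplying these weights and applying $\mathbb E$ in every variable yields $z^nD(\sigma)D(\sigma\cup\tau)D(\tau)$.

In the tree, crossing an odd block introduces a new $x$ and keeps $y$. Crossing an even block does the opposite. Let $P(y)$ be the total weight of all possible branches starting at an odd block, including Möbius factors, with $\mathbb E$ applied to all new variables. By symmetry, branches starting at an even block have total weight $P(x)$. Put
$$H(y)=\mathbb E_x\,\mathcal C\big(zxyP(x)P(y)\big).$$

A face whose parent is an odd block has $k$ even children and $k-1$ odd children, for some $k\ge1$. The total weight of such a face with its descendants is
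$$F(y)=\mathbb E_x\sum_{k\ge1}\mathrm{Cat}_k(zxy)^kP(x)^kP(y)^{k-1}=\frac{H(y)-1}{P(y)}.$$
Summing over the size of a block gives
$$P=\sum_{m\ge1}(-1)^{m-1}\mathrm{Cat}_{m-1}F^{m-1}=\mathcal C(-F).$$
The Catalan equation now gives $P=1-FP^2=1-P(H-1)$, that is, $P=1/H$. So $H$ satisfies the stated equation.

The root face has $k$ children of each parity. Hence
$$\sum_{n\ge1}b_{n,3}z^n=\mathbb E_x\mathbb E_y\sum_{k\ge1}\mathrm{Cat}_k\big(zxyP(x)P(y)\big)^k=\mathbb E_yH(y)-1.\qquad∎$$

The solution begins
$$H=1+yz+(3y^2-2y)z^2+(15y^3-16y^2-6y)z^3+\cdots,$$
and one more step gives $b_{n,3}=1,4,37,556$ for $n=1,2,3,4$. These values agree with [BD], where the third comes from the formula $b_{3,d}=6\cdot2^d-2d-5$.
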